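\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Maximizers of distance energies]{Dimension Collapse for Distance Energies on Flat Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be the geodesic distance on a flat torus of dimension $d\geq2$, and let $I_\alpha(\mu)=\iint\rho(x,y)^\alpha\,d\mu(x)\,d\mu(y)$. We prove that the cut locus confines maximizers to sets whose dimension does not grow with $d$: for every lattice and every $\alpha>0$, the support of a local maximizer of $I_\alpha$ has Hausdorff dimension less than three. For $\alpha<2$ the bound is $2-\alpha+d/(d+\alpha)$. Local maximizers have no atoms when $\alpha<1$ and have finite support when $\alpha\geq2$. On each torus, global maximizers remain finitely supported for some exponents below $2$. We also obtain an exact solution in the range $\alpha<1$, which Zhou left open. On the square torus, for $1/2\leq\alpha\leq3/5$, the maximizers are precisely the uniform measures on two parallel closed geodesics half a period apart. In particular, they break the symmetry of the square.
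\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\R^d$ be a lattice of full rank, $d\geq2$, and put $T_\Lambda=\R^d/\Lambda$ and $\rho(x)=\dist(x,\Lambda)$. For $\alpha>0$, the distance energy of a Borel probability measure $\mu$ on $T_\Lambda$ is
\[
 I_\alpha(\mu)=\iint\rho(x-y)^\alpha\,d\mu(x)\,d\mu(y).
\]
We call $\mu$ a \emph{local maximizer} if $I_\alpha(\mu')\leq I_\alpha(\mu)$ for all probability measures $\mu'$ sufficiently close to $\mu$ in total variation.

Zhou \cite{Zhou} showed that the cut locus creates positive Fourier coefficients of $\rho^\alpha$, so that Haar measure is never a local maximizer. The same paper determines the maximizers for $\alpha\geq1$ on rectangular tori and on the regular hexagonal torus, and they are finitely supported. It raises two questions. What do maximizers look like for other lattices? What happens for $0<\alpha<1$, even on the square torus?

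Our main result applies to all lattices in all dimensions. It shows that the instability of Haar measure ends in an almost complete loss of dimension.

\begin{theorem}[Dimension collapse]\label{thm:dimension}
Let $0<\alpha<2$, and let $\mu$ be a local maximizer of $I_\alpha$ on $T_\Lambda$. Then
\begin{equation}\label{eq:main}
 \dim_H\supp\mu\leq2-\alpha+\frac{d}{d+\alpha}<3-\alpha .
\end{equation}
If $\alpha<1$, then also $\mu(B(x,r))\leq Cr^{1-\alpha}$ for all $x$ and $r$, with $C=C(\Lambda,\alpha)$. In that case $\mu$ has no atoms and $\dim_H\supp\mu\geq1-\alpha$.
\end{theorem}

Thus the support is Lebesgue-null if $d\geq3$, or if $d=2$ and $\alpha>\sqrt3-1$. By contrast, on the round sphere $S^d$ the maximizer for $0<\alpha<1$ is the uniform measure \cite{BDM}, of full dimension $d$.

For larger exponents the collapse is complete.

\begin{theorem}[Discrete maximizers]\label{thm:discrete}
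Let $T_\Lambda$ be any flat torus of dimension $d\geq2$.
\begin{enumerate}
\item[\textup{(i)}] If $\alpha>2d/(d+1)$, the support of every local maximizer has upper box dimension zero.
\item[\textup{(ii)}] If $\alpha\geq2$, every local maximizer has finite support.
\item[\textup{(iii)}] There is $\alpha_\Lambda<2$ such that every global maximizer has finite support for all $\alpha>\alpha_\Lambda$.
\end{enumerate}
\end{theorem}

For $\alpha<1$, Theorem~\ref{thm:dimension} rules out the finite configurations found in \cite{Zhou}. Our third result identifies what replaces them on the square torus, for an interval of exponents.

\begin{theorem}[The square torus]\label{thm:square}
Let $\frac12\leq\alpha\leq\frac35$. On $\R^2/\Z^2$,
\[
 \max_\mu I_\alpha(\mu)=2^{-1-\alpha}\left(\frac1{1+\alpha}+\int_0^1(1+t^2)^{\alpha/2}\,dt\right).
\]
The maximizers are exactly the translates of normalized length measure on
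\[
 (\R/\Z)\times\{0,\tfrac12\}\qquad\text{or on}\qquad\{0,\tfrac12\}\times(\R/\Z).
\]
\end{theorem}

No maximizer in Theorem~\ref{thm:square} is invariant under a quarter turn. The theorem also shows that the right side of \eqref{eq:main} cannot in general be replaced by a number less than one.

The proof of Theorem~\ref{thm:dimension} plays two optimality conditions against each other. The first-order condition forces a definite proportion of the mass to lie near the cut locus of each point of the support. The second-order condition says that $\rho^\alpha$ is of negative type on the support. It forces each function $\rho(\cdot-y)^\alpha$ to be nearly affine on most small pieces of a large support. These requirements conflict, because $\rho(\cdot-y)^\alpha$ has a crease along the cut locus of $y$.

Both optimality conditions are classical; see Bj\"orck \cite{Bjorck} and \cite{CFP,BGMPV}. In Euclidean space, Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} proved the \emph{lower} bound $2-\alpha$ for the dimension of local minimizers of kernels that behave like $-|x|^\alpha$ at the origin and are smooth elsewhere. Our averaging over small spheres follows their idea, and Theorem~\ref{thm:square} shows that their conclusion fails in the presence of a cut locus. Discreteness for $\alpha>2$ is a known effect of weak repulsion, due to Carrillo, Figalli and Patacchini \cite{CFP} and, on manifolds, to Vlasiuk \cite{Vlasiuk}. The new part of Theorem~\ref{thm:discrete} is therefore $\alpha\leq2$. On spheres, positivity of the kernel on the support has been used to prove that supports have empty interior \cite{BGMPV}, and a dimension bound for a particular kernel on $S^2$ appears in \cite{BFSM}. Theorem~\ref{thm:square} is proved by the linear programming method, as used in \cite{CK} and, on tori, in \cite{Zhou}. Earlier exact results on tori, including those of Damelin and Nathe for $\alpha\geq2$, are discussed in \cite[\S1]{Zhou}.

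Section~\ref{sec:prelim} derives the optimality conditions and the lower bound in Theorem~\ref{thm:dimension}. The upper bound is proved in Section~\ref{sec:dimension}, and Theorem~\ref{thm:discrete} in Section~\ref{sec:discrete}. Section~\ref{sec:square}, which can be read independently, treats the square torus. Section~\ref{sec:remarks} states what remains open.

\section{Flat Tori and Local Maximizers}\label{sec:prelim}

\subsection{Voronoi geometry}

We regard $K=\rho^\alpha$ both as a function on $T_\Lambda$ and as a periodic function on $\R^d$. Let $V$ be the closed Voronoi cell of the origin, so that $K(p)=|p|^\alpha$ for $p\in V$. Its facets are
\[
 F_v=\{p\in V:2p\cdot v=|v|^2\},
\]
where $v$ ranges over the finite set $\mathcal R$ of Voronoi relevant vectors. Put $\Sigma_v=F_v+\Lambda$, and let $\iota$ be half the length of a shortest nonzero lattice vector. Then $\rho\geq\iota$ on each $\Sigma_v$, and $K$ is Lipschitz on $\{\rho\geq\iota/4\}$.

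If a segment with direction $u$ leaves $V$, it does so through a facet $F_v$ with $u\cdot v>0$. Hence, for a linear subspace $W$, the following holds.
\begin{equation}\label{eq:onecell}
 \parbox{0.8\linewidth}{If $p\in V$ and $\dist(p,\Sigma_v)>r$ for every $v\not\perp W$, then $K(p+z)=|p+z|^\alpha$ for all $z\in W$ with $|z|\leq r$.}
\end{equation}
The letters $c$ and $C$ denote positive constants depending only on $\Lambda$, $\alpha$, and any exponents that have been fixed.

\subsection{Optimality conditions}

Until the end of Section~\ref{sec:discrete}, $\mu$ is a local maximizer, $S=\supp\mu$, and $U=K*\mu$. For finite signed measures write $E(\nu,\omega)=\iint K(x-y)\,d\nu(x)\,d\omega(y)$.

\begin{lemma}\label{lem:optimality}
We have $U\leq I_\alpha(\mu)$ on $T_\Lambda$, with equality on $S$. If $\nu$ is a signed measure on $S$ of total mass zero, then
\[
 \|\nu\|^2:=-E(\nu,\nu)\geq0 .
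\]
Consequently $|E(\nu,\omega)|\leq\|\nu\|\,\|\omega\|$ for any two such measures.
\end{lemma}

\begin{proof}
Differentiating the energy of $(1-t)\mu+t\delta_x$ at $t=0$ gives $U(x)\leq I_\alpha(\mu)$. Since $U$ is continuous and $\int U\,d\mu=I_\alpha(\mu)$, equality holds on $S$. If $f$ is bounded and $\int f\,d\mu=0$, then
\[
 I_\alpha((1+tf)\mu)=I_\alpha(\mu)+t^2E(f\mu,f\mu),
\]
so $E(f\mu,f\mu)\leq0$. Now partition $S$ into Borel sets of small diameter and positive $\mu$-measure, and redistribute the $\nu$-mass of each set proportionally to $\mu$. This produces measures $f\mu$ whose energies tend to $E(\nu,\nu)$, by uniform continuity of $K$. The last assertion is the Cauchy--Schwarz inequality.
\end{proof}

In particular, for $y,y'\in S$,
\begin{equation}\label{eq:norms}
 \|\delta_y-\delta_{y'}\|^2=2K(y-y'),\qquad\|\delta_y-\mu\|^2=I_\alpha(\mu).
\end{equation}

\begin{lemma}[Mass near the cut locus]\label{lem:pinning}
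Let $\alpha<2$, and let $W$ be a linear subspace with $\dim W+\alpha>2$. For $x\in S$ and $0<r\leq\iota/4$,
\[
 \mu\{y:\dist(x-y,\Sigma_v)\leq r\text{ for some }v\not\perp W\}\geq cr .
\]
\end{lemma}

\begin{proof}
Call this set $Y$. Let $m(y)$ be the mean of $K(x+z-y)-K(x-y)$ over the sphere $\{z\in W:|z|=r\}$. Lemma~\ref{lem:optimality} gives $\int m\,d\mu\leq0$. On $Y$ we have $m\geq-Cr$ by the Lipschitz bound. Off $Y$, \eqref{eq:onecell} applies to a representative $p\in V$ of $x-y$. The Laplacian of $z\mapsto|p+z|^\alpha$ on $W$ is at least
\[
 \alpha(\dim W+\alpha-2)|p+z|^{\alpha-2}\geq c .
\]
This also holds in the sense of distributions, because $\dim W+\alpha>2$. Hence $m\geq cr^2$ off $Y$. Therefore $cr^2(1-\mu(Y))\leq Cr\mu(Y)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dimension}]
Let $\alpha<1$, $x\in S$ and $r\leq\iota/4$, and define $m$ as above with $W=\R^d$. If $\rho(x-y)>\iota/2$, then $m(y)\geq-Cr$. Otherwise $m(y)\geq0$, since $|\cdot|^\alpha$ is subharmonic. If $\rho(x-y)\leq r/4$, then $m(y)\geq(3r/4)^\alpha-(r/4)^\alpha$. It follows that $r^\alpha\mu(B(x,r/4))\leq Cr$. Every ball meeting $S$ lies in a ball of twice the radius centered on $S$, so $\mu(B(x,r))\leq Cr^{1-\alpha}$ for all $x$ and $r$. The mass distribution principle gives the bound on the dimension.
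\end{proof}

\section{Cut Loci and the Dimension of the Support}\label{sec:dimension}

In this section $0<\alpha<2$. Fix a half-open cube $Q_0\subset T_\Lambda$ of diameter less than $\iota/4$, and identify it with a cube in $\R^d$. A \emph{cube} will mean a half-open dyadic subcube of $Q_0$. For a continuous function $f$, put
\[
 \osc(f,Q)=\inf_{\ell\text{ affine}}\ \sup_{S\cap\overline Q}|f-\ell| ,
\]
with value zero if $S\cap\overline Q$ is empty. This is a seminorm in $f$.

\subsection{Affine approximation of potentials}

The second-order condition shows that potentials are nearly affine on most cubes.

\begin{lemma}\label{lem:bessel}
Let $0<s<4-\alpha$, and let $\sigma$ be a measure with $\sigma(B(x,t))\leq t^s$ for all $x$ and $t$. Let $\omega$ be a signed measure on $S$ of mass zero. For $\delta>0$, the cubes $Q$ of side $R$ with $\osc(K*\omega,Q)>\delta$ have total $\sigma$-measure at most
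\[
 C\|\omega\|^2R^{s+\alpha}\delta^{-2}.
\]
\end{lemma}

\begin{proof}
For each such cube, the Hahn--Banach theorem gives a signed measure $\nu_Q$ on $S\cap\overline Q$, of total variation at most one, which annihilates affine functions and satisfies $E(\nu_Q,\omega)>\delta$. We have
\[
 |E(\nu_Q,\nu_{Q'})|\leq CR^4\bigl(R+\dist(Q,Q')\bigr)^{\alpha-4}.
\]
If $\dist(Q,Q')\leq R$, this follows from $K\leq CR^\alpha$. Otherwise, subtract the first-order Taylor polynomial of $|x-x'|^\alpha$ in each variable, and bound the fourth derivatives by $C|x-x'|^{\alpha-4}$.

Put $m=\sum\sigma(Q)$ and $\nu=\sum\sigma(Q)\nu_Q$. Summing over dyadic annuli and using $s<4-\alpha$, we get $\sum_{Q'}\sigma(Q')|E(\nu_Q,\nu_{Q'})|\leq CR^{s+\alpha}$ for each $Q$. Hence $\|\nu\|^2\leq CmR^{s+\alpha}$. The lemma follows from $\delta m\leq E(\nu,\omega)\leq\|\nu\|\,\|\omega\|$.
\end{proof}

\subsection{Reversible directions}

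A crease through $x$ can be detected on $S$ if $S$ extends from $x$ in two nearly opposite directions transverse to it. We show that such directions are available outside a set of small dimension.

Choose $\beta>0$ with the following property: for every $\mathcal A\subset\mathcal R$, a unit vector $u$ with $|u\cdot v|<\beta$ for all $v\in\mathcal A$ satisfies $\dist(u,\mathcal A^\perp)\leq1/2$. This is possible because $\mathcal R$ is finite. Let $\varepsilon\in(0,1)$ be a constant depending only on $\Lambda$ and $\alpha$, to be fixed in Lemma~\ref{lem:thick}.

Let $Q$ be a cube of side $R$, and let $R'<R$ be a smaller dyadic side length. For $x\in S\cap Q$, define
\[
 \Omega(x)=\left\{\frac{x'-x}{|x'-x|}:x'\in S\cap Q,\ |x'-x|\geq R'\right\}.
\]
Let $B_Q$ be the closed convex hull of $\bigcup_x\Omega(x)$. It is a symmetric subset of the unit ball. Call $u\in\Omega(x)$ \emph{reversible at $x$} if
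\[
 u+u'\in\varepsilon B_Q\qquad\text{for some }u'\in\Omega(x).
\]
Let $\mathcal A(x)$ be the set of $v\in\mathcal R$ such that $|u\cdot v|<\beta$ for every $u$ reversible at $x$, and put $W(x)=\mathcal A(x)^\perp$. We say that $x$ is \emph{thick} at the scales $(R,R')$ if $\dim W(x)+\alpha>2$, and \emph{thin} otherwise. Put $k=\lfloor2-\alpha\rfloor$.

\begin{lemma}\label{lem:thin}
The thin points of $S\cap Q$ meet at most $C(R/R')^k$ cubes of side $R'$.
\end{lemma}

\begin{proof}
If all the sets $\Omega(x)$ are empty, then $S\cap Q$ has diameter at most $R'$ and we are done. Otherwise, apply the volume bound for covering numbers in the normed space with unit ball $B_Q$. It partitions $B_Q$ into at most $(1+4/\varepsilon)^d$ cells, with the difference of any two vectors in one cell belonging to $\varepsilon B_Q$.

Sort the thin points $x$ into classes according to $\mathcal A(x)$ and the collection of cells that meet $\Omega(x)$. There are at most $C$ classes. Suppose that $x,x'$ lie in one class and $|x'-x|\geq R'$, and put $u=(x'-x)/|x'-x|$. Then $-u\in\Omega(x')$, so the cell of $-u$ also meets $\Omega(x)$. Thus $u$ is reversible at $x$, and $\dist(u,W(x))\leq1/2$.

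It follows that the projections of $x$ and $x'$ to the common subspace $W(x)$ are at least $R'/2$ apart. Since $\dim W(x)\leq k$, an $R'$-separated subset of one class has at most $C(R/R')^k$ points.
\end{proof}

\begin{lemma}\label{lem:thick}
The constant $\varepsilon$ can be chosen so that the following holds for all sufficiently small $R$. If $Q$ contains a thick point and $r=\varepsilon R'$, then
\[
 \mu\{y:\osc(K(\cdot-y),Q)>r\}\geq cr .
\]
\end{lemma}

\begin{proof}
Let $x$ be thick. By Lemma~\ref{lem:pinning}, it suffices to show that $f=K(\cdot-y)$ has $\osc(f,Q)>r$ whenever $\dist(x-y,\Sigma_v)\leq r$ for some $v\not\perp W(x)$. The constants in the rest of this proof do not depend on $\varepsilon$.

Such a vector $v$ is not in $\mathcal A(x)$. Hence there are $u,u'\in\Omega(x)$ with $|u\cdot v|\geq\beta$ and $u+u'\in\varepsilon B_Q$. Let $x+tu$ and $x+t'u'$ be corresponding points of $S\cap Q$, so that $R'\leq t,t'\leq\sqrt d\,R$. Put
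\[
 q=\frac{f(x+tu)-f(x)}{t}+\frac{f(x+t'u')-f(x)}{t'} .
\]

Choose $p\in F_v$ within distance $r$ of a representative of $x-y$. We have $K(p)=|p|^\alpha=|p-v|^\alpha$, and $K(p+z)\leq\min\{|p+z|^\alpha,|p-v+z|^\alpha\}$. Therefore, for small $z$,
\[
 f(x+z)-f(x)\leq\min\{g\cdot z,\,g'\cdot z\}+C(r+|z|^2),
\]
where $g=\alpha|p|^{\alpha-2}p$ and $g'=\alpha|p|^{\alpha-2}(p-v)$. Since $|u+u'|\leq\varepsilon$, this gives
\begin{equation}\label{eq:crease}
 q\leq-|(g-g')\cdot u|+C(\varepsilon+R)\leq-c\beta+C(\varepsilon+R).
\end{equation}

Suppose that $\osc(f,Q)\leq r$, and let $\xi$ be the gradient of an affine function within $2r$ of $f$ on $S\cap Q$. The function $f$ is $C$-Lipschitz on $Q$, since $\rho\geq\iota/2$ on $Q-y$. Hence $|\xi\cdot w|\leq C+4r/R'\leq C'$ for all $w\in\bigcup_z\Omega(z)$, and so for all $w\in B_Q$. It follows that
\[
 |q|\leq|\xi\cdot(u+u')|+8r/R'\leq C\varepsilon .
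\]
This contradicts \eqref{eq:crease} when $\varepsilon$ and $R$ are small enough.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of \eqref{eq:main}]
Put $\tau=d/(d+\alpha)$, and suppose that \eqref{eq:main} fails. Choose $s<4-\alpha$ with
\[
 2-\alpha+\tau<s<\dim_HS .
\]
Note that $s>k$. By Frostman's lemma \cite[Theorem~8.8]{Mattila}, there is a nonzero measure $\sigma$ on $S$ with $\sigma(B(x,t))\leq t^s$ for all $x$ and $t$. Choose $Q_0$, of side $R_0$, with $\sigma(Q_0)>0$. Choose $\eta>0$ so small that
\[
 \kappa:=s+\alpha-(1+\eta)(2+\tau)>0 .
\]
Define $n_1=1$, $n_{i+1}=\lceil(1+\eta)n_i\rceil$, and $R_i=2^{-n_i}R_0$. Stage $i$ refers to the scales $(R_i,R_{i+1})$.

First consider the points that are thin at every stage $i\geq i_0$. By Lemma~\ref{lem:thin}, they meet at most $C(i_0)C^iR_i^{-k}$ cubes of side $R_i$. These cubes have total $\sigma$-measure at most $C(i_0)C^{i+1}R_i^{s-k}$. This tends to zero, because $n_i$ grows geometrically. Thus $\sigma$-almost every point of $Q_0$ is thick at infinitely many stages.

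Now fix a large $i$, and put
\[
 R=R_i,\qquad r=\varepsilon R_{i+1},\qquad H=r^{1/(d+\alpha)} .
\]
Partition $S$ into at most $CH^{-d}$ Borel sets of diameter at most $H$, and choose a base point in each. Write $b(y)$ for the base point of the set containing $y$.

Call a cube $Q$ of side $R$ \emph{exceptional} if $\osc(K(\cdot-b),Q)>r/2$ for some base point $b$. On $S$, the functions $K(\cdot-b)$ and $K*(\delta_b-\mu)$ differ by a constant. By Lemma~\ref{lem:bessel} and \eqref{eq:norms}, the exceptional cubes have total $\sigma$-measure at most
\[
 CH^{-d}R^{s+\alpha}r^{-2}=CR^{s+\alpha}r^{-2-\tau}.
\]

Let $\mathcal Q$ be the family of nonexceptional cubes of side $R$ that contain a thick point. By Lemma~\ref{lem:thick} and the triangle inequality, each $Q\in\mathcal Q$ satisfies
\[
 \mu\bigl\{y:\osc\bigl(K*(\delta_y-\delta_{b(y)}),Q\bigr)>r/2\bigr\}\geq cr .
\]
Multiply by $\sigma(Q)$, sum over $\mathcal Q$, and apply Lemma~\ref{lem:bessel} for each $y$. Since $\|\delta_y-\delta_{b(y)}\|^2\leq2H^\alpha$, we obtain
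\[
 \sum_{Q\in\mathcal Q}\sigma(Q)\leq CH^\alpha R^{s+\alpha}r^{-3}=CR^{s+\alpha}r^{-2-\tau}.
\]

Since $R_{i+1}\geq cR_i^{1+\eta}$, the points that are thick at stage $i$ lie in a union of cubes of $\sigma$-measure at most $CR_i^\kappa$. By the Borel--Cantelli lemma, $\sigma$-almost every point is thick at only finitely many stages. This contradicts $\sigma(Q_0)>0$.
\end{proof}

\section{Discrete Maximizers}\label{sec:discrete}

In this section $\alpha>1$, so that $|\cdot|^\alpha$ is strictly convex.

\subsection{Pairs across a facet}

\begin{lemma}\label{lem:partners}
For every $x\in S$ there are linearly independent $v_1,\dots,v_d\in\mathcal R$ and points $p_i\in F_{v_i}$ such that $x-p_i\in S$ for each $i$.
\end{lemma}

\begin{proof}
Otherwise some unit vector $u$ is orthogonal to every $v$ for which $x-S$ meets $\Sigma_v$. By compactness, $x-S$ has positive distance from each $\Sigma_v$ with $u\cdot v\neq0$. By \eqref{eq:onecell}, the function $t\mapsto U(x+tu)$ is then strictly convex near zero. This contradicts Lemma~\ref{lem:optimality}.
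\end{proof}

\begin{lemma}\label{lem:rectangle}
There is $r_0>0$ with the following property. Let $p,p'\in F_v$, and suppose that $x$, $x'=x+a$, $y=x-p$ and $y'=x'-p'$ lie in $S$. If $|a|,|p-p'|\leq r_0$, then
\[
 |v\cdot a|\leq C\bigl(|a|\,\rho(y-y')\bigr)^{\min\{\alpha/2,1\}}.
\]
\end{lemma}

\begin{proof}
Put $b=a+p-p'$. It represents $y'-y$, and $|b|=\rho(y-y')$ if $r_0$ is small. Exchanging primed and unprimed points if necessary, assume that $v\cdot a\geq0$. Since $|p+a|^2-|p+a-v|^2=2v\cdot a$,
\[
 K(p+a)\leq|p+a-v|^\alpha\leq|p+a|^\alpha-c\,v\cdot a .
\]
Also $K(p-b)\leq|p-b|^\alpha$, while $p$ and $p'=p+a-b$ lie in $V$. Hence
\begin{align*}
 E(\delta_x-\delta_{x'},\delta_y-\delta_{y'})
 &\geq|p|^\alpha+|p+a-b|^\alpha-|p+a|^\alpha-|p-b|^\alpha+c\,v\cdot a\\
 &\geq c\,v\cdot a-C|a|\,|b| .
\end{align*}
By Lemma~\ref{lem:optimality} and \eqref{eq:norms}, the left side is at most $2(|a|\,|b|)^{\alpha/2}$.
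\end{proof}

\subsection{Proof of Theorem~\ref{thm:discrete}}

For every $x\in S$, make a choice in Lemma~\ref{lem:partners}, and put $y_i(x)=x-p_i$. Given a small $r_1\leq r_0$, divide $S$ into finitely many pieces on which $v_1,\dots,v_d$ are constant and each of $x,p_1,\dots,p_d$ varies by at most $r_1$. For $x,x'$ in one piece, Lemma~\ref{lem:rectangle} and linear independence give
\begin{equation}\label{eq:expand}
 \rho(x-x')\leq C\Bigl(\rho(x-x')\max_i\rho\bigl(y_i(x)-y_i(x')\bigr)\Bigr)^{\min\{\alpha/2,1\}},
\end{equation}
where $C$ does not depend on $r_1$.

If $\alpha\geq2$, the right side is at most $2Cr_1\rho(x-x')$. For small $r_1$, every piece is therefore a single point. This proves (ii).

If $1<\alpha<2$, put $\gamma=2/\alpha-1$. Then \eqref{eq:expand} says that $\rho(x-x')^\gamma\leq C\max_i\rho(y_i(x)-y_i(x'))$. Let $N(h)$ be the least number of sets of diameter at most $h$ that cover $S$. Cover $S$ at scale $ch^\gamma$, and subdivide each piece according to the sets containing $y_1(x),\dots,y_d(x)$. This shows that
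\[
 N(h)\leq C\,N(ch^\gamma)^d .
\]
The upper box dimension $s$ of $S$ thus satisfies $s\leq d\gamma s$. If $\alpha>2d/(d+1)$, then $d\gamma<1$, so $s=0$. Together with (ii), this proves (i).

For (iii), suppose that $\alpha_n\uparrow2$, with $\alpha_n>1$, and that $I_{\alpha_n}$ has a maximizer $\mu_n$ with infinite support. Pass to a weakly convergent subsequence. Its limit $\mu$ maximizes $I_2$, and the potentials converge uniformly. Hence $\supp\mu_n$ eventually lies in any given neighborhood of the set $Z$ where $\rho^2*\mu$ is maximal. By (ii), $\mu$ has finite support, so $\rho^2*\mu$ is strictly convex on each polytope of a finite subdivision of the torus. Therefore $Z$ is finite.

Choose $r>0$, less than half the minimal distance in $Z$, such that for every representative $p$ of a point of $Z-Z$, each closed Voronoi cell meeting $B(p,4r)$ contains $p$. For large $n$, write each $x\in\supp\mu_n$ as $z(x)+\xi(x)$, with $z(x)\in Z$ and $|\xi(x)|<r$. For $0\leq t\leq2$, let $\mu_{n,t}$ be the image of $\mu_n$ under
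\[
 x\longmapsto z(x)+t\xi(x).
\]
As $t$ varies, the difference of the images of $x$ and $x'$ traces a segment in a single closed Voronoi cell. Their interaction is therefore convex in $t$, and strictly convex unless $\xi(x)=\xi(x')$. But $I_{\alpha_n}(\mu_{n,t})$ is maximal at the interior point $t=1$. Hence $\xi$ is constant $\mu_n$-almost everywhere. So $\mu_n$ is supported on a translate of $Z$, a contradiction.\qed

\section{The Square Torus}\label{sec:square}

Throughout this section $\frac12\leq\alpha\leq\frac35$. It is convenient to work on $\R^2/(2\Z)^2$, with coordinates $(a,b)$. Then $K=r^\alpha$ on $[-1,1]^2$, where $r^2=a^2+b^2$. The Fourier coefficients of a function that is even in each variable are
\[
 \widehat f(m,n)=\int_0^1\!\!\int_0^1f(a,b)\cos(\pi ma)\cos(\pi nb)\,da\,db .
\]
We write $|k|^2=m^2+n^2$. We shall construct a majorant of $K$ that touches it exactly on the grid $\{a\in\Z\}\cup\{b\in\Z\}$, and whose nonconstant Fourier coefficients are nonpositive.

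\subsection{The Fourier coefficients of the kernel}

For $(m,n)\neq(0,0)$, put
\[
 Z(m,n)=\frac{\pi^2|k|^2}{\alpha}\widehat K(m,n),\qquad
 \omega(m)=\int_0^1(1+a^2)^{\alpha/2-1}\cos(\pi ma)\,da ,
\]
and set
\[
 A=\frac\pi2\Bigl(\frac2\pi\Bigr)^\alpha\frac{\Gamma(1+\alpha/2)}{\Gamma(1-\alpha/2)},\qquad B=2^{-\alpha}A .
\]
Both $A$ and $B$ decrease with $\alpha$ on our interval. At $\alpha=3/5$ they equal $0.8282\ldots$ and $0.5464\ldots$, and at $\alpha=1/2$ we have $B=0.6555\ldots$. Thus
\[
 A\geq0.828,\qquad0.546\leq B\leq0.656 .
\]

\begin{lemma}\label{lem:coefficients}
We have
\begin{equation}\label{eq:Z}
 Z(m,n)=(-1)^n\omega(m)+(-1)^m\omega(n)-A|k|^{-\alpha}+e(m,n),
\end{equation}
where $|e(m,n)|\leq0.24|k|^{-2}$ and $e(0,2j)\geq-0.018j^{-2}$. Moreover, $0.82\leq\omega(0)\leq0.845$, and for $m\geq1$,
\[
 0<m^2\omega(m)\leq0.105\quad(m\text{ odd}),\qquad
 -0.075\leq m^2\omega(m)<0\quad(m\text{ even}).
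\]
\end{lemma}

\begin{proof}
Let $\phi=\cos(\pi ma)\cos(\pi nb)$. Its normal derivative vanishes on the boundary of $[0,1]^2$. Since $\Delta r^\alpha=\alpha^2r^{\alpha-2}$, Green's formula gives
\[
 Z(m,n)=(-1)^n\omega(m)+(-1)^m\omega(n)-\alpha\iint_{[0,1]^2}r^{\alpha-2}\phi .
\]
Integrals over unbounded regions are understood as limits with a smooth cutoff. By the formula for the Fourier transform of a Riesz kernel, the integral of $\alpha r^{\alpha-2}\phi$ over the positive quadrant is $A|k|^{-\alpha}$. Thus \eqref{eq:Z} holds with $e=\alpha\iint_Or^{\alpha-2}\phi$, where $O$ is the quadrant with $[0,1]^2$ removed.

Put $\omega_2(m)=\int_0^1(1+a^2)^{\alpha/2-2}\cos(\pi ma)\,da$. The function $\Delta r^{\alpha-2}$ is positive, and its integral over $O$ is $2(2-\alpha)\omega_2(0)$ by the divergence theorem. Apply Green's formula on $O$. The terms containing derivatives of the cutoff tend to zero because $\alpha<1$, and we get
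\[
 e(m,n)=\frac{\alpha(2-\alpha)}{\pi^2|k|^2}\Bigl((-1)^n\omega_2(m)+(-1)^m\omega_2(n)+2\vartheta\,\omega_2(0)\Bigr),\qquad|\vartheta|\leq1 .
\]
Here $\alpha(2-\alpha)\leq0.84$. H\"older's inequality gives
\[
 |\omega_2(m)|\leq\omega_2(0)\leq(\pi/4)^{0.3}(\pi/8+1/4)^{0.7}<0.683 ,
\]
and one integration by parts gives $|\omega_2(2j)|\leq1/(2\pi)<0.16$. The bounds on $e$ follow.

Let $q=1-\alpha/2\in[0.7,0.75]$ and $g=(1+a^2)^{-q}$. Jensen's inequality gives
\[
 0.82<\exp\bigl(-\tfrac34(\log2-2+\tfrac\pi2)\bigr)\leq\omega(0)\leq(\pi/4)^{0.7}<0.845 .
\]
For $m\geq1$, integration by parts gives
\[
 \pi^2m^2\omega(m)=(-1)^{m+1}q2^{-q}+\frac1{\pi m}\int_0^1g'''(a)\sin(\pi ma)\,da .
\]
We have $0.43\leq q2^{-q}\leq0.446$. Also
\[
 g'''=4q(q+1)a\bigl(3-(2q+1)a^2\bigr)(1+a^2)^{-q-3}\geq0
\]
on $[0,1]$, and $\int_0^1g'''=q^22^{-q}+2q\leq1.835$. The remaining bounds follow; for the sign at $m=1$, use $\sin\pi a\geq0$.
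\end{proof}

The coefficients on the even axes determine the majorant. For $j\geq1$, put
\[
 z_j=Z(0,2j),\qquad\kappa_j=\frac{z_j}{j^2}=\frac{4\pi^2}{\alpha}\widehat K(0,2j),\qquad\Delta_j=\kappa_j-\kappa_{j+1}.
\]
By Lemma~\ref{lem:coefficients},
\begin{equation}\label{eq:z}
 z_j=\omega(0)-Bj^{-\alpha}+\varepsilon_j,\qquad-0.04\leq j^2\varepsilon_j\leq0.06 .
\end{equation}

\begin{lemma}\label{lem:kappa}
All $\Delta_j$ and $\kappa_j$ are positive. For every integer $J\geq1$,
\begin{equation}\label{eq:kappa}
 \sum_{N\geq J}2N\Delta_N\leq\frac{3.4}{J},\qquad
 \sum_{N\geq J}\frac{\Delta_N}{2N}<B(2J^2)^{-1-\alpha/2}-0.015J^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:z},
\[
 \Delta_1\geq\tfrac34(0.82)-0.656\bigl(1-\tfrac14\,2^{-3/5}\bigr)-0.04-\tfrac{0.06}{16}>0.02 .
\]
For $j\geq2$, put $d_j=j^{-2}-(j+1)^{-2}\geq2j^{-4}$. The mean value theorem gives
\[
 j^{-2-\alpha}-(j+1)^{-2-\alpha}\leq(1+\alpha/2)j^{-\alpha}d_j\leq0.884\,d_j .
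\]
Hence $\Delta_j\geq0.24\,d_j-0.1j^{-4}>0$. Since $\kappa_j\to0$, all $\kappa_j$ are positive.

The first bound in \eqref{eq:kappa} follows from $\kappa_N\leq0.85N^{-2}$ and the identity $\sum_{N\geq J}N\Delta_N=J\kappa_J+\sum_{N>J}\kappa_N$. The second sum is at most $\kappa_J/(2J)=z_J/(2J^3)$. By \eqref{eq:z}, it therefore suffices to show that
\[
 B\bigl(2^{-\alpha/2}J^{1-\alpha}+J^{-\alpha}\bigr)>0.845+0.06J^{-2}+0.03J^{-1}.
\]
The right side is at most $0.935$. The left side decreases with $\alpha$. At $\alpha=3/5$, the weighted arithmetic--geometric mean inequality bounds it below by
\[
 0.546\,(2^{-0.3}/0.6)^{0.6}(1/0.4)^{0.4}>0.944 .\qedhere
\]
\end{proof}

\subsection{A spectral majorant}

For $N\geq1$, let
\[
 \varphi_N(a)=\frac1N\sum_{j=1}^N\cos(2\pi ja),\qquad\psi_N=1-\varphi_N .
\]
Then $\psi_N\geq0$, and $\psi_N$ vanishes exactly on $\Z$. The coefficient $\widehat\varphi_N(m)$ equals $1/(2N)$ for even $m$ with $0<|m|\leq2N$, and is zero otherwise. Define also
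\[
 \sigma_N(a,b)=0.13\sum_{\substack{m\text{ odd}\\|m|\leq N/4}}\frac{\cos\pi ma}{m^2}
 +0.11\cos\pi a\sum_{\substack{n\text{ even}\\0<|n|\leq N/4}}\frac{\cos\pi nb}{n^2},
\]
where the indices take both signs. The Fourier coefficients of $\sigma_N$ are nonnegative and are supported on frequencies of parity (odd, even). Their sum is at most $0.13\pi^2/4+0.11\pi^2/12<0.412$. Put
\[
 D(a,b)=\sum_{N\geq1}2N\Delta_N\,\psi_N(a)\psi_N(b)\bigl(1+\sigma_N(a,b)+\sigma_N(b,a)\bigr),
\]
and
\[
 M=\frac{4\pi^2}{\alpha}K+D .
\]
The series converges uniformly by \eqref{eq:kappa}, and its last factor is positive. Therefore
\begin{equation}\label{eq:contact}
 D\geq0,\qquad D(a,b)=0\iff a\in\Z\text{ or }b\in\Z .
\end{equation}
The products $\psi_N(a)\psi_N(b)$ cancel the positive coefficients of $K$ on the even axes. The terms $\sigma_N$ correct the coefficients of mixed parity.

\begin{proposition}\label{prop:majorant}
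We have $\widehat M(0,2j)=\widehat M(2j,0)=0$ for $j\neq0$. At every other nonzero frequency, $\widehat M<0$.
\end{proposition}

\begin{proof}
By symmetry, take $m,n\geq0$ and consider three parity classes.

\subsubsection*{Both indices even}
Only the term $1$ in the last factor of $D$ contributes. On the axes, $\widehat D(0,2j)=-\sum_{N\geq j}\Delta_N=-\kappa_j$, so $\widehat M(0,2j)=0$. Let $i,j\geq1$, and put $J=\max\{i,j\}$ and $t=i^2+j^2$. Then
\[
 \widehat D(2i,2j)=\sum_{N\geq J}\frac{\Delta_N}{2N},\qquad
 -\frac{4\pi^2}{\alpha}\widehat K(2i,2j)\geq Bt^{-1-\alpha/2}-0.06t^{-2},
\]
by Lemma~\ref{lem:coefficients}. The last expression decreases in $t\geq2$, and $t\leq2J^2$. Hence \eqref{eq:kappa} gives $\widehat M(2i,2j)<0$.

\subsubsection*{Both indices odd}
Here $\widehat D=0$, and $Z<-A|k|^{-\alpha}+0.24|k|^{-2}<0$.

\subsubsection*{$m$ odd and $n$ even}
Only $\sigma_N(a,b)$ contributes. Expand
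\[
 \psi_N(a)\psi_N(b)\sigma_N=\sigma_N-\varphi_N(a)\sigma_N-\varphi_N(b)\sigma_N+\varphi_N(a)\varphi_N(b)\sigma_N .
\]
For each of the four products, multiply its coefficient at $(m,n)$ by $2N\Delta_N|k|^2/4$ and sum over $N$. Call the resulting nonnegative numbers $X_0,X_1,X_2,X_3$, in this order. Then
\[
 \frac{|k|^2}{4}\widehat M(m,n)=Z(m,n)+X_0-X_1-X_2+X_3 .
\]
Put $Y=A|k|^{-\alpha}\geq0.828|k|^{-3/5}$.

The coefficients of $\varphi_N(a)\varphi_N(b)\sigma_N$ are at most $0.412/(4N^2)$, and they vanish unless $\max\{m,n\}\leq9N/4$. Apply \eqref{eq:kappa} with $J=\lceil4\max\{m,n\}/9\rceil$, for which $8J^2\geq\frac{64}{81}|k|^2$. Since $B(2J^2)^{-1-\alpha/2}=4A(8J^2)^{-1-\alpha/2}$, we get
\[
 X_3\leq0.412\,(81/64)^{1.3}\,Y\leq0.56\,Y .
\]
The first bound in \eqref{eq:kappa} gives $X_0\leq0.03$ if $n=0$, and $X_0\leq0.015/n$ if $m=1$ and $n\geq2$. In all other cases $X_0=0$. By \eqref{eq:Z}, it remains to prove
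\begin{equation}\label{eq:mixed}
 \bigl(\omega(m)-X_2\bigr)+\bigl(-\omega(n)-X_1\bigr)+e(m,n)+X_0<0.44\,Y .
\end{equation}

If $n=0$, the left side is at most $0.105-0.82+0.24+0.03<0$. If $m=1$ and $n=2,4,6$, it is at most
\[
 0.105+\frac{0.075}{n^2}+\frac{0.24}{n^2+1}+\frac{0.015}{n}.
\]
These three numbers are less than $0.180$, $0.128$ and $0.117$, while $0.44Y$ exceeds $0.224$, $0.155$ and $0.123$, respectively.

For the remaining frequencies we have $n\geq2$ and $|k|^2\geq13$, and $n\geq8$ if $m=1$. Hence $e(m,n)\leq0.05Y$ and $X_0\leq0.01Y$. We claim that
\begin{equation}\label{eq:two}
 \omega(m)-X_2\leq0.14\,Y,\qquad-\omega(n)-X_1\leq0.13\,Y .
\end{equation}

Suppose that $n\geq8m$. For every $N\geq n/2$, the coefficient of $\varphi_N(b)\sigma_N$ at $(m,n)$ is at least $0.13m^{-2}/(2N)$. By \eqref{eq:z},
\[
 X_2\geq0.13m^{-2}z_{n/2}\geq0.13m^{-2}\bigl(0.817-An^{-\alpha}\bigr)\geq\omega(m)-0.14\,Y .
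\]
If instead $n<8m$, then $m\geq3$ and $|k|^{3/5}\leq3.5m^{3/5}$. So
\[
 \omega(m)\leq0.105\cdot3.5\cdot3^{-7/5}|k|^{-3/5}\leq0.1\,Y .
\]

Suppose next that $m>8n$, so that $m\geq17$. For every $N\geq(m+1)/2$, the coefficient of $\varphi_N(a)\sigma_N$ at $(m,n)$ is at least $0.11n^{-2}/(2N)$. Therefore
\begin{align*}
 X_1&\geq0.11\Bigl(\frac{m}{m+1}\Bigr)^2n^{-2}z_{(m+1)/2}\\
 &\geq0.098n^{-2}\bigl(0.819-Am^{-\alpha}\bigr)\geq-\omega(n)-0.03\,Y .
\end{align*}
If instead $m<8n$, then $-\omega(n)\leq0.075\cdot3.5\cdot2^{-7/5}|k|^{-3/5}\leq0.13\,Y$.

This proves \eqref{eq:two}. The left side of \eqref{eq:mixed} is thus at most $0.33Y$.
\end{proof}

\subsection{The extremal measures}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
The function $M$ is continuous and its nonconstant Fourier coefficients are nonpositive. Its Fourier series therefore converges absolutely, as one sees from the Fej\'er means at the origin. By \eqref{eq:contact} and Proposition~\ref{prop:majorant}, every probability measure $\mu$ satisfies
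\[
 \frac{4\pi^2}{\alpha}I_\alpha(\mu)\leq\iint M(x-y)\,d\mu(x)\,d\mu(y)
 =\sum_{k\in\Z^2}\widehat M(k)|\widehat\mu(k)|^2\leq\widehat M(0).
\]
Equality holds throughout if and only if both of the following conditions hold:
\begin{enumerate}
\item[(a)] any two points of $\supp\mu$ have a coordinate in which they agree modulo $\Z$;
\item[(b)] $\widehat\mu$ vanishes outside the frequencies $(2j,0)$ and $(0,2j)$, $j\in\Z$.
\end{enumerate}
Normalized length measure on $\{b\in\Z\}$ satisfies both. Its energy is
\[
 \frac12\int_0^1\bigl(a^\alpha+(1+a^2)^{\alpha/2}\bigr)\,da ,
\]
so this is the maximum. The translates of this measure and of its quarter turn are maximizers as well.

Conversely, let $\mu$ satisfy (a) and (b), and reduce its support modulo $\Z^2$. If two points have different first coordinates, then they share their second coordinate, and by (a) every other point shares it too. So, after a translation and possibly an exchange of coordinates, $\mu$ is supported on $\{b\in\Z\}$. Then $\widehat\mu(2j,0)=\widehat\mu(2j,2)$, which vanishes for $j\neq0$ by (b). Also $\widehat\mu(0,2j)=1$ for all $j$, and all remaining coefficients vanish. Hence $\mu$ is normalized length measure on $\{b\in\Z\}$. Rescaling by $1/2$ multiplies the energy by $2^{-\alpha}$ and gives the theorem.
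\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The cut locus of a flat torus confines every local maximizer of a positive distance power to a set of dimension less than three, whatever the lattice. We do not expect \eqref{eq:main} to be sharp. It gives no information when $d=2$ and $\alpha\leq\sqrt3-1$.

The exact solutions in \cite{Zhou} and in Theorem~\ref{thm:square} suggest that, on every flat torus, global maximizers have finite support for $\alpha\geq1$ and one-dimensional support for $0<\alpha<1$. We have proved the first statement only for $\alpha>\alpha_\Lambda$, and the second only in the setting of Theorem~\ref{thm:square}.

The endpoints in Theorem~\ref{thm:square} were chosen to keep the estimates short, and the square torus remains unsolved for the other exponents in $(0,1)$. Since the maximizers at $\alpha=1$ are atomic \cite{Zhou}, the uniform density on two geodesics must cease to be optimal before $\alpha$ reaches one. For small $\alpha$, the leading terms of \eqref{eq:Z} become positive on the axes only at frequencies of order $2^{1/\alpha}$. It is natural to ask whether the maximizers then consist of about that many parallel closed geodesics.

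\end{document}
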